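\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\hp}{\hat p}
\newcommand{\hq}{\hat q}
\newcommand{\hw}{\hat w}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\begin{center}
{\Large\bf Supersymmetric Einstein-Maxwell Instantons\\[2mm]
with Prescribed Conformal Boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the Dirichlet problem for supersymmetric Euclidean Einstein-Maxwell
instantons with negative cosmological constant, without assuming self-duality,
when the conformal boundary is a circle bundle over a closed surface of genus at
least two. Every circle-invariant conformal structure on such a bundle bounds
complete smooth supersymmetric solutions, at least one for each chirality of the
Killing spinor on the bolt. No condition on the size of the data, their
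curvature or the degree of the bundle is needed. We also determine the topology
of all fillings whose supersymmetric Killing vector generates a free circle
action at infinity. For locally homogeneous data of genus at least one, we prove
that the known Taub-bolt metrics are the only such fillings.
\end{abstract}

\section{Introduction}

The local geometry of supersymmetric Einstein-Maxwell fields in four dimensions
is well understood. The Lorentzian solutions were classified in \cite{Tod}
without a cosmological constant, and in \cite{CK,CCKM} with one. In Euclidean
signature, Dunajski, Gutowski, Sabra and Tod treated anti-self-dual Maxwell
fields in \cite{DGST1} and general ones in \cite{DGST2}. The first class of
solutions in \cite{DGST2} is that of minimal gauged supergravity. It is
described by a coupled nonlinear system in three variables, which reduces to the
$SU(\infty)$ Toda equation in the anti-self-dual case and was otherwise left
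unsolved.

Holography asks for complete solutions of this system with a given conformal
boundary. Their action is known from a fixed point formula \cite{BPS}, but that
formula presupposes existence, as the review \cite{Sparks} points out. Beyond
self-duality, the complete examples we know of come in explicit
finite-dimensional families. These include the Taub-bolt metrics \cite{MPS,TW}
and the black saddles \cite{BCM}. Flows with an arbitrary metric on a Riemann
surface, which end in an infinite throat and not on a bolt, were studied in
\cite{ABBR,BGP}.

More is known in the anti-self-dual case, where the metric is Einstein. Toric
examples were constructed in \cite{CS} and characterized in \cite{ALR}. The work
closest to ours is that of Li and Liu \cite{LL}, who solved a Dirichlet problem
for the Toda equation over surfaces of positive genus. Chang and Liu \cite{CL}
did the same over the sphere. In these results one prescribes the metric on the
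base of the boundary circle bundle. In the anti-self-dual case its area is fixed
by the topology and the length of the fibres, and the connection on the bundle
is an output that cannot be chosen.

Here we solve the full system of \cite{DGST2}, prescribing both the metric on
the base and the connection. For genus at least two, we show that \emph{every}
such choice has a smooth supersymmetric filling of each chirality (Theorem 3).
Unless the area takes one particular value, the Maxwell field of the filling is
neither self-dual nor anti-self-dual. We also show that a free circle action at
infinity forces the interior to contain exactly one nut or one bolt (Theorem 1).
For locally homogeneous data of positive genus we find all fillings, with no
assumption on the topology of the interior or on further symmetries (Theorem 2).

The proofs rest on one observation: each of the two chiral norms of the spinor
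obeys an equation with a family of exact solutions that do not depend on the
other unknowns. These serve as barriers, although the system is coupled. We also
use the $PSL(2,\R)$ symmetry found in \cite{CCKM}, the lift of a degenerate
equation to higher dimensions used in \cite{LL}, and the standard methods of
blow-up \cite{GS} and Leray-Schauder degree.

Section 2 recalls the local equations and defines the boundary problem. Section
3 determines the topology and reduces the problem to an elliptic system on a
compact domain. Homogeneous data are treated in section 4 and general data in
section 5. Section 6 lists what remains open.

\section{The Killing Spinor Equations}

Set the length scale $\ell$ to one. By a solution we mean a smooth connected
Riemannian spin$^c$ four-manifold $(M,g)$, with a real gauge field satisfying
$d\star F=0$ and a non-zero spinor satisfying
\begin{equation}\label{kse}
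\Big(\nabla_\mu-iA_\mu+\tfrac12\Gamma_\mu
+\tfrac i4F_{\nu\rho}\Gamma^{\nu\rho}\Gamma_\mu\Big)\epsilon=0 .
\end{equation}
The spinor vanishes nowhere, and the Einstein equations follow by integrability.

We take the following facts from section 3 of \cite{DGST2}; see also
\cite{DGS,BPS}. Let $\lambda,\sigma$ be the norms of the chiral parts of
$\epsilon$, and put
\[
\alpha=\sqrt2\lambda^2,\qquad \beta=\sqrt2\sigma^2,\qquad
p=1/\alpha,\qquad q=1/\beta .
\]
The bilinears of $\epsilon$ include a closed one-form $\theta$ and a Killing
vector $\xi$, with $|\theta|^2=|\xi|^2=\alpha\beta$. The flow of $\xi$ preserves
$\alpha,\beta,\theta$. Each chiral part, where it is non-zero, defines an
orthogonal almost complex structure $J$ with $J\theta^\sharp=\xi$.

Where $\alpha\beta\ne0$ there are local co-ordinates with $\theta=dx$,
$\xi=\partial_\psi$ and
\begin{equation}\label{met}
g=\frac{\eta^2}{pq}+pq\,(dx^2+e^wh),\qquad
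A=\tfrac12(\alpha-\beta)\eta-\tfrac i2(u_zdz-u_{\bar z}d\bar z).
\end{equation}
Here $\eta=d\psi+\phi$, $h$ is an $x$-independent surface metric, and
$e^wh=4e^{2u}dzd\bar z$. Our $x$ is minus that of \cite{DGST2}. Let $\Delta$ and
$K_h$ be the Laplacian and Gauss curvature of $h$. The fields (\ref{met}) form a
solution if and only if $w_x=2(p+q)$ and
\begin{align}
&\Delta f+e^w(f_{xx}+6ff_x+4f^3)=0\qquad\text{for } f=p \text{ and } f=q,
\label{pq}\\
&\Delta w-2K_h+e^w\big(w_{xx}+\tfrac14w_x^2+3(p-q)^2\big)=0,\label{con}\\
&d\eta=\big(i(pq_z-qp_z)\,dx\wedge dz+\text{c.c.}\big)
-e^w\big(qp_x-pq_x+2pq(p-q)\big)\vol_h .\label{deta}
\end{align}
The summary in \cite{DGST2} lists only the difference of the two equations
(\ref{pq}), since twice their sum is the $x$-derivative of (\ref{con}). By
(\ref{pq}), the right side of (\ref{deta}) is closed.

If we write $p=P_x/2P$ and $q=Q_x/2Q$ with $PQ=e^w$, equations (\ref{pq}) and
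(\ref{con}) become
\begin{equation}\label{PQ}
\begin{gathered}
2\Delta p+QP_{xxx}=0,\qquad 2\Delta q+PQ_{xxx}=0,\\
\Delta w-2K_h+QP_{xx}+PQ_{xx}-P_xQ_x=0 .
\end{gathered}
\end{equation}
This has two consequences. First, the system is invariant under M\"obius maps of
$x$, with $P\partial_x$ and $Q\partial_x$ transforming as vector fields. This is
the symmetry of \cite{CCKM}. Second, for any quadratic polynomial $P(x)$, the
function $P'/2P$ solves (\ref{pq}) \emph{whatever $w$ is}. Its difference from
$p$ or $q$ satisfies a linear homogeneous elliptic equation. So wherever that
difference has one sign, the strong maximum principle and the Hopf boundary
lemma apply at its zeros.

Our boundary data consist of a principal $U(1)$ bundle $N$ over a closed
connected oriented surface $\Sigma$, a metric $h_\infty$ on $\Sigma$, and a
connection form $\eta_\infty$ with fibre period $2\pi$. Every $U(1)$-invariant
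conformal structure on $N$ has exactly one representative of the form
$\eta_\infty^2+h_\infty$. We write $K$ for the Gauss curvature of $h_\infty$,
and define a function $\delta$ on $\Sigma$ by
\begin{equation}
d\eta_\infty=-\delta\,\vol_{h_\infty}.
\end{equation}
A \emph{filling} is a solution made of a compact region and an end
$N\times(x_0,\infty)$, on which (\ref{met}) holds and $\xi$ generates the $U(1)$
action. We require that
\begin{equation}\label{asym}
x^2p-x,\qquad x^2q-x,\qquad x^{-4}e^wh,\qquad \eta
\end{equation}
extend smoothly in $1/x$ to $1/x=0$, the last two with limits $h_\infty$ and
$\eta_\infty$. Then $x^{-2}g$ extends smoothly to the boundary and induces
$\eta_\infty^2+h_\infty$ there. In particular $g$ is complete and asymptotically
hyperbolic.

\section{Solutions with a Free Circle Action at Infinity}

Let $M$ be any filling. The time $2\pi$ flow of $\xi$ is an isometry which is
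the identity on the end, so $\xi$ generates a circle action on all of $M$. Its
fixed set $Z$ is a finite union of points (nuts) and closed surfaces (bolts).

\subsection{The fixed set}

At a point of $Z$ exactly one of $\alpha,\beta$ vanishes, so one of the two
structures $J$ is smooth nearby. At that point $H=\nabla\theta^\sharp$ is
symmetric and $\nabla\xi=JH$ is skew. Hence $H$ commutes with $J$. Its
eigenvalues $k_1\geq k_2$ each occur twice, and are the integer weights of the
action. From (\ref{met}) we have $\mathrm{div}\,\theta=2(\alpha+\beta)$, and this
holds on $Z$ by continuity. Therefore
\begin{equation}\label{wts}
k_1+k_2=\alpha+\beta>0 .
\end{equation}

Suppose there are nuts with $k_2<0$, and choose one for which $k=k_1$ is
largest. We follow its isotropy surface, as one does for Hamiltonian circle
actions \cite{Kar}. Since $0<|k_2|<k$, the component $S$ of the fixed set of
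$\mathbb{Z}_k$ through the nut is a surface. It misses the end, so it is
compact. The circle acts non-trivially on $S$ with a fixed point, so $\chi(S)>0$
and $\theta|_S$ has a primitive. The invariant vector $\theta^\sharp$ is tangent
to $S$, so a maximum point of this primitive lies in $Z$. There $H\leq0$ on
$TS$, and the circle rotates $TS$ with weight a non-zero multiple of $k$. Thus
$k_2\leq-k$ at that point, and (\ref{wts}) gives $k_1>k$, a contradiction.

Every component of $Z$ is therefore a transversally non-degenerate minimum of a
local primitive of $\theta$. Now flow a level set of the end backwards along
$V=\theta^\sharp/|\theta|^2$, for as long as the flow is defined on the whole
level set. This extends the end to an open embedding
$N\times(x_*,\infty)\to M$ on which $\theta=dx$. It is injective because a
trajectory crosses each level of the end only once.

If $x_*=-\infty$, the compact region contains infinitely many disjoint slabs
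$j<x<j+1$. Each contains a metric ball of radius $(2\max|\theta|)^{-1}$, the
maximum being taken over the compact region. This is impossible, so $x_*$ is
finite, and the level sets come arbitrarily close to some component $Z_0$ of
$Z$. Near $Z_0$ the leaves of $\ker\theta$ are small sphere bundles around
$Z_0$. A level set is a compact connected leaf, so it is eventually one of
these. The union of $Z_0$ with the image of the embedding is then open and
closed, and so equals $M$. We have proved the following.

\begin{theorem}
The fixed set of any filling is connected. Either it is a nut, $N=S^3$ and
$M=\R^4$, or it is a bolt diffeomorphic to $\Sigma$ and
$M=N\times_{U(1)}\mathbb{C}$.
\end{theorem}

We say that a filling with a bolt has \emph{type $+$} if $\alpha=0$ on the bolt,
and \emph{type $-$} if $\beta=0$ there. The substitution $p\leftrightarrow q$,
$z\leftrightarrow\bar z$, $A\to-A$ preserves the equations, exchanges the types
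and sends $\delta$ to $-\delta$. It is therefore enough to study type $+$.

\subsection{The boundary value problem}

Translate $x$ so that the bolt is at $x=0$. The action is free off the bolt, so
$k_1=1$ and $k_2=0$, and (\ref{wts}) gives $\beta=1$ on the bolt. The quotient
$M/U(1)$ is a manifold with boundary, with defining function $x$. We have
$\alpha\beta=|dx|^2=2x+O(x^2)$, and $\theta^\sharp$ vanishes on the bolt. So $V$
descends to a smooth vector field, which identifies the quotient with
$\Sigma\times[0,\infty)$. On this space $p-1/(2x)$, $q$ and $w-\log x$ are
smooth, and $q=1$ at $x=0$.

The functions $1/(2x+c)$ solve (\ref{pq}), and for large $c$ they lie below $p$
and $q$. Decrease $c$. By (\ref{asym}), a first contact cannot occur at
infinity. It cannot occur at $0<x<\infty$ either, as the two functions would
then coincide. Contact at $x=0$ is excluded for $p$ while $c>0$, and for $q$
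while $c>1$. Hence
\begin{equation}\label{low}
p\geq\frac1{2x},\qquad q\geq\frac1{2x+1}.
\end{equation}

Next apply the M\"obius symmetry
\[
\begin{gathered}
y=\frac{x}{1+x},\qquad \hw=w-4\log(1+x),\\
\hp=(1+x)^2p-(1+x),\qquad \hq=(1+x)^2q-(1+x).
\end{gathered}
\]
The hatted fields satisfy $\hw_y=2(\hp+\hq)$, (\ref{pq}) and (\ref{con}) in the
variable $y$. They have the form
\begin{equation}
\hp=\frac1{2y}+a,\qquad \hq=yb,\qquad \hw=\log y+v,
\end{equation}
with $a,b,v$ smooth on $\Sigma\times[0,1]$. Write $h_\infty=e^\omega h$. Then
\begin{align}
&e^{-v}\Delta a+ya_{yy}+3a_y+6a^2+6yaa_y+4ya^3=0,\label{A}\\
&e^{-v}\Delta b+yb_{yy}+2b_y+6\hq\,(b+yb_y)+4\hq^3=0,\label{B}\\
&v=\omega-2\int_y^1(a+\hq)\,dy .\label{v}
\end{align}
At $y=1$, equations (\ref{deta}) and (\ref{con}) read
\begin{equation}\label{bc}
\hp-\hq=\delta,\qquad (\hp_y+\hp^2)+(\hq_y+\hq^2)+\delta^2=K .
\end{equation}
Equations (\ref{A})--(\ref{v}) make the left side of (\ref{con}) independent of
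$y$. So (\ref{A})--(\ref{bc}) imply (\ref{con}) everywhere. We shall use it in
the two equivalent forms
\begin{align}
&e^{-v}(\Delta v-2K_h)+yv_{yy}+2v_y-6\hq
+y\big(\tfrac14v_y^2+3(a-\hq)^2\big)=0,\label{C}\\
&\Delta\hw-2K_h+(e^{\hw}\hw_y)_y=12e^{\hw}\hp\hq .\label{D}
\end{align}
The inequalities (\ref{low}) become
\begin{equation}\label{adm}
2(1-y)a\geq-1,\qquad (1-y^2)b\geq-1 .
\end{equation}
We call a smooth solution of (\ref{A})--(\ref{bc}) \emph{admissible} if it
satisfies (\ref{adm}).

The degeneracy at $y=0$ is removed as in \cite{LL}. If $y=|X|^2/4$ with
$X\in\R^{2k}$, then $y\partial_y^2+k\partial_y$ is the flat Laplacian on radial
functions, and $y\partial_y=\frac12X\cdot\partial_X$. Thus (\ref{A}) is
uniformly elliptic on $B^6\times\Sigma$, and (\ref{B}) and (\ref{C}) are
uniformly elliptic on $B^4\times\Sigma$, where the balls have radius two. Points
with $y=0$ are now interior points. All H\"older norms and maximum principles
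below refer to these spaces. A radial function is $C^{j,\gamma}$ exactly when it
is an even $C^{j,\gamma}$ function of $|X|$, so its regularity does not depend
on $k$. Smooth radial functions are smooth in $y$.

The functions $-1/(2(1-y))$ and $-1/(1-y^2)$ are unbounded solutions of
(\ref{A}) and (\ref{B}). By the strong maximum principle, the inequalities
(\ref{adm}) are therefore strict for every admissible solution.

\subsection{Recovering the instanton}

Conversely, take an admissible solution. By (\ref{low}), $p$ and $q$ are
positive. Substitution shows that the closed two-form on the right of
(\ref{deta}) is smooth on $\Sigma\times[0,1]$. At $y=0$ this uses $q_z=0$ there,
and the smoothness of $x(p_x+2p^2)$. At $y=1$ the form restricts to
$-\delta\,\vol_{h_\infty}$. Integrating in $y$, we extend $\eta_\infty$ to a
smooth connection $\eta$ on $N\times[0,1]$ which satisfies (\ref{deta}). The
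conditions (\ref{asym}) hold by construction.

On $N\times_{U(1)}\mathbb{C}$, with fibre radius $r$, put $x=r^2/2$. Then
$pq=\Phi/r^2$, where $(\Phi-1)/x$ is smooth, and
\[
g=\Phi\,dr^2+\Phi^{-1}r^2\eta^2+\tfrac12\Phi\,e^{w-\log x}h .
\]
This is smooth across $r=0$. So is the structure $J$ defined by the chiral part
of norm $\sigma$. The field $F=dA$ is smooth as well, because
$(\alpha-\beta+1)/x$, $x\eta$, $d\eta$ and $u_z$ are smooth.

Use the canonical spin$^c$ structure of $J$, with its unit spinor $\epsilon_0$.
Up to a constant factor and a fixed sign, the local Killing spinor of
\cite{DGST2} is
\[
\epsilon=\beta^{1/2}\epsilon_0\pm\beta^{-1/2}dx\cdot\epsilon_0 ,
\]
where the dot is Clifford multiplication. This spinor is global, smooth and
nowhere zero. Equation (\ref{kse}) determines the spin$^c$ connection
algebraically from $g$, $F$, $\epsilon$ and their derivatives. So the local
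connections agree on overlaps and extend smoothly over the bolt, where
(\ref{kse}) holds by continuity.

In summary, fillings of type $+$ correspond exactly to admissible solutions.

\section{Solutions with $K$ and $\delta$ Constant}

Suppose that $K\leq0$ and $\delta$ are constant. We first record the barriers.
For $m,n<0$, the polynomials $P=x(x-2m)$ and $Q=x^2-2nx-n$ give the following
solutions of (\ref{A}) and (\ref{B}):
\begin{equation}\label{bar}
a_m=\frac{2m+1}{2\big((2m+1)y-2m\big)},\qquad b_n=\frac{n+1}{(n+1)y^2-n}.
\end{equation}
For $m,n\geq0$ we use $P=(x-m)^2$ and $Q=(x-n)^2$, which give
\[
a_m=\frac{m+1}{(m+1)y-m}-\frac1{2y},\qquad b_n=\frac{n+1}{y\big((n+1)y-n\big)} .
\]
These are used for $y>m/(m+1)$ and $y>n/(n+1)$ respectively, and are set equal
to $+\infty$ elsewhere.

Both families increase with the parameter, and are jointly continuous with
values in $(-\infty,\infty]$. They tend uniformly to $+\infty$ as the parameter
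tends to $+\infty$. As it tends to $-\infty$, they decrease to the lower bounds
in (\ref{adm}). At $y=1$ they have $\hp=m+1$, $\hq=n+1$ and
\begin{equation}\label{dn}
\hp_y+\hp^2=\begin{cases}-m^2&m<0\\ 0&m\geq0,\end{cases}\qquad
\hq_y+\hq^2=\begin{cases}-n(n+1)&n<0\\ 0&n\geq0.\end{cases}
\end{equation}

Take an admissible solution. Let $m_+$ and $m_-$ be the maximum and minimum of
$\hp-1$ on $y=1$. The extrema of $\hq-1$ are then $n_\pm=m_\pm-\delta$, and they
occur at the same points. We claim that
\begin{equation}\label{sand}
a_{m_-}\leq a\leq a_{m_+},\qquad b_{n_-}\leq b\leq b_{n_+}.
\end{equation}
Indeed, $a<a_m$ for large $m$. If a first contact occurred at some $m>m_+$, it
would lie in $y<1$. Then $a=a_m$ wherever $a_m$ is finite, which is false at
$y=1$. The other three inequalities follow in the same way. For the lower ones,
the strict form of (\ref{adm}) provides the starting point.

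At a boundary point where $\hp-1=m_+$, the derivatives $\hp_y$ and $\hq_y$ are
at least those of the upper barriers. If $m_+\geq0$ or $n_+\geq0$, the
corresponding barrier is unbounded and so differs from the solution. The Hopf
lemma then makes that inequality strict. From (\ref{bc}) and (\ref{dn}), with
$\delta=m_+-n_+$, we would obtain
\[
\begin{array}{ll}
K>\delta^2\geq0&\text{if } m_+\geq0,\ n_+\geq0,\\
K>\delta^2-n_+^2-n_+>0&\text{if } m_+\geq0>n_+,\\
K>\delta^2-m_+^2\geq0&\text{if } n_+\geq0>m_+ .
\end{array}
\]
Each case contradicts $K\leq0$. Hence $m_+$ and $n_+$ are negative. The same
comparison, made at the maximum and at the minimum, now gives
\[
\kappa(m_+)\leq K\leq\kappa(m_-),\qquad \kappa(m)=(\delta-m)(2m+1).
\]
As $\delta-m_+>0$, the first inequality forces $m_+\leq-\frac12$. But $\kappa$
is strictly increasing for $m\leq\min(-\frac12,\delta)$. So $m_-=m_+$, and
(\ref{sand}) shows that the solution is (\ref{bar}) with $\kappa(m)=K$. That is,
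\begin{equation}\label{mn}
m=\tfrac14\Big(2\delta-1-\sqrt{(2\delta+1)^2-8K}\Big),\qquad n=m-\delta .
\end{equation}
Conversely, these values give an admissible solution whenever $n<0$, which
means $K<0$ or $\delta>-\frac12$. The metric is
\begin{equation}\label{tb}
g=(x-m)(x-n)\Big(\frac{dx^2}{PQ}+h_\infty\Big)
+\frac{PQ\,\eta_\infty^2}{(x-m)(x-n)},
\end{equation}
with $P=x(x-2m)$ and $Q=x^2-2nx-n$. These are the Taub-bolt metrics of
\cite{TW}, and for $\delta=0$, $K<0$ the black saddles of \cite{BCM}. Since
$\Sigma$ has positive genus, Theorem 1 excludes a nut. This gives the complete
list.

\begin{theorem}
Let $K$ and $\delta$ be constant. If $K<0$ there is exactly one filling of each
type. If $K=0$ there is exactly one filling of type $\pm$ when
$\pm\delta>-\frac12$, and none of that type otherwise. There are no other
fillings. The metric is given by (\ref{mn}) and (\ref{tb}), with
$\delta\to-\delta$ in (\ref{mn}) for type $-$.
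\end{theorem}

\section{Solutions with Arbitrary Boundary Data}

Now let $\Sigma$ have genus at least two, and choose $h$ in the conformal class
of $h_\infty$ with $K_h=-1$. The problem (\ref{A})--(\ref{bc}) makes sense for
any smooth functions $\omega$ and $\delta$, with $K$ the curvature of
$e^\omega h$. We deform the data along $(\tau\omega,\tau\delta)$ for
$0\leq\tau\leq1$. The parameter $\tau$ is suppressed in the estimates, and $C$
denotes constants independent of $\tau$ and of the solution.

\subsection{Bounds on admissible solutions}

\emph{Step 1: a lower bound for $v$.} Consider a minimum point of $v$. If it
lies on $y=1$, then $v=\omega$ there. It cannot lie on $y=0$, where (\ref{C})
would give $2e^{-v}\leq0$. If $0<y<1$, then $v_y=0$, so $a=-\hq$, and (\ref{C})
gives
\[
2e^{-v}\leq6\hq-12y\hq^2 .
\]
For $y\leq\frac12$ we have $\hq=-a\leq1$ by (\ref{adm}). For $y\geq\frac12$ the
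right side is at most $3/(4y)$. In both cases $e^{-v}\leq3$. Hence $v\geq-C$.

\medskip
\emph{Step 2: lower bounds for $a$ and $b$.} On $\frac12\leq y\leq1$, and for a
large parameter $\mu$, define
\[
f_\pm=-\frac{3}{4(c_\pm-y)},\qquad c_\pm=1+\frac{3}{4\mu\mp2\delta}.
\]
These functions satisfy
\[
f_{yy}+6ff_y+4f^3=\frac{3}{16(c-y)^3},\qquad
|\Delta f|\leq\frac{C\mu^{-2}}{(c-y)^3},\qquad f_y=-\tfrac43f^2 .
\]
By Step 1, $e^{-\hw}\leq C$ in this region. So there is a uniform $\mu_0$ such
that for $\mu\geq\mu_0$ both functions are strict subsolutions of (\ref{pq}) and
are less than $-1$ at $y=\frac12$. We also take $\mu_0$ large enough that
$\frac23\mu_0^2>\delta^2-K$ everywhere.

By (\ref{adm}), $\hp$ and $\hq$ are at least $-1/(2(1-y))$, and they exceed $-1$
at $y=\frac12$. As $\mu\to\infty$, $f_\pm$ decrease to $-3/(4(1-y))$. Hence
$f_+<\hp$ and $f_-<\hq$ for large $\mu$. Decrease $\mu$, and suppose that one of
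these inequalities first fails at some $\mu\geq\mu_0$.

The contact cannot be at $y=\frac12$. It cannot be in the interior, because
$f_\pm$ are strict subsolutions. So it is at $y=1$. There
$f_\pm=-\mu\pm\delta/2$, so $f_+-f_-=\hp-\hq$, and \emph{both} contacts occur at
the same point. At that point $\hp_y\leq-\frac43\hp^2$ and
$\hq_y\leq-\frac43\hq^2$. Then (\ref{bc}) gives
\[
K\leq\delta^2-\tfrac13(\hp^2+\hq^2)\leq\delta^2-\tfrac23\mu^2,
\]
which is false. So the inequalities hold at $\mu=\mu_0$. Together with
(\ref{adm}) on $y\leq\frac12$, and then (\ref{v}), this gives
\begin{equation}\label{c0}
a\geq-C,\qquad b\geq-C,\qquad |v|\leq C .
\end{equation}

\medskip
\emph{Step 3: upper bounds away from the bolt.} We use the gradient estimate of
Ladyzhenskaya and Ural'tseva \cite[Chapter 4]{LU}. Let $W$ be a bounded smooth
solution of a uniformly elliptic equation $\partial_i(A^{ij}\partial_jW)=B$,
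where $A^{ij}$ depends smoothly on the point and on $W$, and
$|B|\leq C(1+|\nabla W|^2)$. Then $|\nabla W|$ is bounded in terms of $\sup|W|$
and the structure constants. The bound holds on interior subdomains, and up to
any part of the boundary that carries fixed smooth Dirichlet data.

Fix a point with $y=y_0\leq\frac12$. Put $Y=y/y_0$ and $W=\hw-\log y_0$, and
replace $h$ by $h/y_0$. On $\frac12\leq Y\leq\frac32$ the function $W$ is
bounded by (\ref{c0}), and (\ref{D}) becomes
\[
\Delta W+(e^WW_Y)_Y=-2y_0+12e^W(y_0\hp)(y_0\hq).
\]
The factors $y_0\hp$ and $y_0\hq$ are bounded below, and their sum is $W_Y/2$.
The right side is therefore at most $C(1+W_Y^2)$ in absolute value, and the
estimate gives $|W_Y|\leq C$ at $Y=1$. The boundary version, applied on
$\frac14\leq y\leq1$ with $\hw=\omega$ at $y=1$, bounds the full gradient of
$\hw$ for $y\geq\frac12$. Using (\ref{c0}) again, we get
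\begin{equation}\label{cy}
|a|+|\hq|\leq C/y .
\end{equation}

\medskip
\emph{Step 4: upper bounds at the bolt.} Let $\Lambda$ be the larger of $2$ and
$\max(|a|+|\hq|)$. The rescaling
\[
y\to\Lambda y,\qquad h\to\Lambda h,\qquad a\to a/\Lambda,\qquad
b\to b/\Lambda^2,\qquad v\to v
\]
preserves (\ref{A}), (\ref{B}), (\ref{C}) and $v_y=2(a+\hq)$. After it,
$K_h=-1/\Lambda$ and $|a|+|\hq|\leq1$.

We first bound $b$. The operator
$L=e^{-\hw}\Delta+\partial_y^2+6\hq\partial_y$ satisfies $|L\hq|\leq4$. The
function $E=e^7(1-e^{-7y})$ satisfies $LE\leq-7$ on $0<y\leq1$, and
$E\geq|\hq|$ at $y=0$ and $y=1$. So $|\hq|\leq E$ for $y\leq1$, and hence
$|b|\leq C$ everywhere.

On bounded ranges of $y$, equations (\ref{A}), (\ref{B}) and (\ref{C}) are now
uniformly elliptic linear equations with bounded coefficients and right sides.
In (\ref{C}) we use $v_y=2(a+\hq)$ to bound the term $yv_y^2$. The
Krylov-Safonov estimate \cite[Corollary 9.24]{GT}, followed by Schauder
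estimates, bounds $a,b,v$ in $C^{2,\gamma}$ on interior subdomains, for some
$\gamma>0$.

Suppose $\Lambda\to\infty$ along a sequence of solutions. By (\ref{cy}), the
maximum of $|a|+|\hq|$ is attained at bounded rescaled $y$. Centre the surface
co-ordinates at the maximum point. A subsequence then converges locally in $C^2$
to a solution on $\R^2\times[0,\infty)$, with $h$ flat. In the limit $v$ is
bounded and $a,\hq\geq0$, by (\ref{c0}). Moreover $a+\hq=1$ at some point. We
show that no such solution exists.

At $y=0$, equation (\ref{C}) reads $\Delta v=-4e^va\leq0$. A bounded
superharmonic function on $\R^2$ is constant. So $v$ equals a constant $v_0$ on
$y=0$, and $a=0$ there. The strong maximum principle for (\ref{A}) gives
$a\equiv0$.

Now $v_y=2\hq$, and (\ref{C}) becomes $\Delta v+y(e^v)_{yy}-(e^v)_y=0$. The
bounded function $G=e^v-e^{v_0}\geq0$ vanishes at $y=0$ and satisfies
\[
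e^{-v}\Delta G+yG_{yy}-G_y\geq0 .
\]
Let $\zeta$ be the Euclidean co-ordinate on $\R^2$, and fix $k>4\sup e^{-v}$.
The same operator is strictly negative on $|\zeta|^2+ky$. So for
$\varepsilon>0$ the function $G-\varepsilon(|\zeta|^2+ky)$ has no maximum in
$y>0$. It tends to $-\infty$ at infinity and is non-positive on $y=0$, so it is
non-positive everywhere. Letting $\varepsilon\to0$ gives $G\equiv0$, and hence
$\hq\equiv0$. This contradiction proves $\Lambda\leq C$.

\medskip
\emph{Step 5: derivative bounds.} Return to the unscaled variables. Since
$\Lambda\leq C$, Step 4 bounds $a$ and $b$ in $C^{2,\gamma}$ on $y\leq\frac34$.
On $y\geq\frac12$ the operator $e^{-\hw}\Delta+\partial_y^2$ has uniformly
Lipschitz coefficients, by Step 3. Applied to $\hp\pm\hq$, it gives terms
bounded by $C(1+|\hp_y|+|\hq_y|)$. By (\ref{bc}), the difference has Dirichlet
data $\delta$, and the sum has Neumann data $K-\delta^2-\hp^2-\hq^2$. The $L^s$
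estimates of \cite{ADN} therefore give, on this collar,
\[
\|(\hp,\hq)\|_{W^{2,s}}\leq C\big(1+\|(\hp,\hq)\|_{W^{1,s}}\big).
\]
As $\hp$ and $\hq$ are bounded there, interpolation absorbs the last term.
Taking $s>6$, we conclude that all admissible solutions satisfy
\begin{equation}\label{apr}
\|(a,b)\|_{C^{1,1/2}}<R
\end{equation}
for some $R$ independent of $\tau$.

\subsection{Existence}

Let $\mathcal B$ be the Banach space of pairs of radial functions $(a,b)$ in
$C^{1,1/2}(B^6\times\Sigma)\oplus C^{1,1/2}(B^4\times\Sigma)$. Given such a
pair, define $v$ by (\ref{v}). Let $T_\tau(a,b)=(a',b')$ be the solution of the
linear problem
\begin{equation}\label{lin}
\begin{aligned}
e^{-v}\Delta a'+ya'_{yy}+3a'_y&=-6a^2-6yaa_y-4ya^3,\\
e^{-v}\Delta b'+yb'_{yy}+2b'_y&=-6\hq\,(b+yb_y)-4\hq^3,
\end{aligned}
\end{equation}
with the following conditions at $y=1$:
\begin{equation}\label{linbc}
a'-b'=\delta-\tfrac12,\qquad a'_y+b'_y+b'=K+\tfrac12-\delta^2-\hp^2-\hq^2 .
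\end{equation}

This problem is uniquely solvable in $C^{2,1/2}$. For uniqueness, set all right
sides to zero. Then $a'$ and $b'$ attain the same maximum at the same boundary
point, where $a'_y,b'_y\geq0$. By (\ref{linbc}) this maximum is non-positive.
Likewise the minimum is non-negative.

For existence, note that the two equations have the same principal part near
$y=1$. Up to lower order terms, $a'-b'$ solves a Dirichlet problem there and
$a'+b'$ solves a Neumann problem. So Schauder estimates hold, and the method of
continuity reduces solvability to the case $v=0$. In that case expand in
eigenfunctions of $\Delta$. For each mode, the regular homogeneous solutions
have non-negative logarithmic derivative at $y=1$, so (\ref{linbc}) can be met.
General data follow by approximation and the Schauder estimate.

Thus $T_\tau$ is a continuous family of compact maps of $\mathcal B$. Its fixed
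points solve (\ref{A})--(\ref{bc}). They are smooth by repeated Schauder
estimates, since $v$ is at least as regular as $(a,b)$.

Let $\mathcal O\subset\mathcal B$ be the bounded open set defined by (\ref{apr})
and the strict form of (\ref{adm}). A fixed point in its closure is admissible,
and so lies in $\mathcal O$. Hence the Leray-Schauder degree
$\deg(I-T_\tau,\mathcal O,0)$ is defined and independent of $\tau$.

At $\tau=0$ we have $K=-1$ and $\delta=0$. By section 4, the only fixed point in
$\mathcal O$ is (\ref{bar}) with $m=n=-1$. We check that it is non-degenerate.
It is constant along $\Sigma$, so the variation of $v$ drops out of the
linearizations of (\ref{A}) and (\ref{B}). These linearizations therefore have
the positive solutions
\[
\partial_ma_m=\big((2m+1)y-2m\big)^{-2},\qquad
\partial_nb_n=\big((n+1)y^2-n\big)^{-2},
\]
both equal to one at $y=1$. Write an element of $\ker(I-dT_0)$ as
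$(f_1\partial_ma_m,\,f_2\partial_nb_n)$. Then $f_1$ and $f_2$ satisfy elliptic
equations with no zeroth order term. By (\ref{dn}), and since $-2m-2n-1=3$, the
linearization of (\ref{bc}) is
\[
f_1=f_2,\qquad \partial_yf_1+\partial_yf_2+3f_1=0\qquad\text{at } y=1 .
\]
The uniqueness argument given for (\ref{lin}) shows that $f_1=f_2=0$.

The degree is therefore $\pm1$, and there is an admissible solution at $\tau=1$.
By section 3.3 it gives a filling of type $+$. Replacing $\delta$ by $-\delta$
gives a filling of type $-$.

It remains to see when these fillings can be self-dual. By \cite{DGST2}, $F$ is
self-dual or anti-self-dual exactly when $\alpha-x$ or $\beta-x$ is constant.
For type $+$ we have $\alpha=2x+O(x^2)$, so the only possibility is
$\beta=x+1$, that is, $\hq=0$. Put $I(y)=\int_\Sigma e^{\hw}\vol_h$. Then
(\ref{D}) gives $I''=4\pi\chi(\Sigma)$. We also have $I(0)=0$,
$I(1)=\mathrm{Area}(h_\infty)$ and $I'(1)=2\int\delta\,\vol_{h_\infty}$. So for
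type $\pm$, self-duality of either sign requires
\begin{equation}\label{sd}
\mathrm{Area}(h_\infty)+2\pi\chi(\Sigma)=\pm2\int_\Sigma\delta\,\vol_{h_\infty}.
\end{equation}
After rescaling the fibre period from $2\pi$ to $\pi$, this is the area
condition of \cite{LL}. We can now state the main result.

\begin{theorem}
Let $N$ be a principal $U(1)$ bundle, of any degree, over a closed oriented
surface of genus at least two. Every smooth $U(1)$-invariant conformal structure
on $N$ has a filling of type $+$ and a filling of type $-$. Both are complete,
smooth, conformally compact supersymmetric solutions on
$N\times_{U(1)}\mathbb{C}$. Unless (\ref{sd}) holds, the Maxwell field of a
filling of type $\pm$ is neither self-dual nor anti-self-dual.
\end{theorem}

We remark that when $\delta\equiv0$ the two types are exchanged by the
substitution of section 3.1, so they give the same metrics.

\section{Conclusions}

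We have passed from the local description in \cite{DGST2} to a global existence
theorem. Over a surface of genus at least two, the equations of that paper have
complete solutions for every circle-invariant conformal boundary. For a fixed
complex structure on $\Sigma$, the data consist of two functions $\omega$ and
$\delta$, subject only to integrality of the degree. The anti-self-dual
solutions of \cite{LL} depend on one function. In particular, both bolt terms in
the action formula of \cite{BPS} are attained by smooth real solutions for all
these boundaries. Theorem 1 shows that no filling of such a boundary has any
other fixed set, and Theorem 2 shows that the known fillings of homogeneous
boundaries of positive genus form a complete list.

Three questions are left open. We have not proved uniqueness for inhomogeneous
data. We have not proved existence for general data in genus zero or one, where
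Step 1 fails; Theorem 2 shows that some restriction is needed in genus one.
Finally, if the action at infinity is not free, nuts with $k_2<0$ can occur.
They must obey (\ref{wts}), but we do not know which configurations of them
exist beyond self-duality.

\end{document}
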